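\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=25mm, right=25mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\title{Hypergeometric Discriminants via Reduction Modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
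The hypergeometric discriminant of a family of very affine hypersurfaces is the characteristic cycle of the $D$-module of its Euler integrals.
Matsubara-Heo expressed this cycle through likelihood equations, using an $\hbar$-deformation.
We give a short and elementary proof of his formula.
In characteristic $p$, the substitution $s^m\mapsto s(s-1)\cdots(s-m+1)$ identifies the coordinate ring of the likelihood equations with the $D$-module, and it turns $p$-th powers into $p$-curvatures.
Generic freeness carries the resulting equality of cycles to characteristic zero.
\end{abstract}

\section{Introduction}

A family of Laurent polynomials $f(x;z)$, parametrized by a smooth variety $Z$, gives rise to the {\it Euler integral}
\begin{equation}\label{eq:Euler}
\int_\Gamma f(x;z)^{-\nu_0}x_1^{\nu_1}\cdots x_n^{\nu_n}\frac{dx_1\cdots dx_n}{x_1\cdots x_n}.
\end{equation}
If the coefficients of $f$ are independent variables, this function of $z$ solves a GKZ system \cite{GKZ}.
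Its singularities are then governed by the principal $A$-determinant, which vanishes exactly where the Euler characteristic of $\{f=0\}$ is not the generic one \cite{Esterov}.
Feynman integrals lead to much more special families \cite{FMT}.
To treat an arbitrary family, Matsubara-Heo \cite{MH} attached to \eqref{eq:Euler} a holonomic $D$-module $M^{\hyp}$ over the field $K=\C(\nu_0,\dots,\nu_n)$.
He named its characteristic cycle $E^{\hyp}$ the {\it hypergeometric discriminant}.
By Kashiwara's index theorem, this cycle determines the Euler characteristic of every member of the family.
It has recently been computed for all banana diagrams \cite{MHT2}.

One can approach $E^{\hyp}$ by compactifying the family and applying Ginsburg's formulas for regular holonomic modules \cite{Ginsburg}; see \cite{HT1,HT2} for related algorithms.
The main theorem of \cite{MH} gives an intrinsic answer instead.
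Let $\omega_0$ be the tautological one-form on $T^*Z$, and consider the {\it likelihood equations}
\begin{equation}\label{eq:likelihood}
\omega_0=-\nu_0\,d\log f+\sum_{i=1}^n\nu_i\,d\log x_i ,
\end{equation}
where $d$ differentiates in both $x$ and $z$.
Let $M_0^{\hyp}$ be the coordinate ring of their scheme of solutions, regarded as a module on $T^*Z_K$.
Functions on $T^*Z_K$ are filtered by their degree along the fibers, so a coherent module on $T^*Z_K$ has a characteristic cycle, just as a coherent $D$-module does.

\begin{theorem}[{\cite[Theorems 1.2 and 4.1]{MH}}]\label{thm:intro}
For every non-zero $f\in\OO(Z)[x_1^{\pm1},\dots,x_n^{\pm1}]$, the module $M_0^{\hyp}$ is coherent on $T^*Z_K$, and $CC(M_0^{\hyp})=E^{\hyp}$.
\end{theorem}

When $Z$ is a point, this says that the dimension of twisted cohomology is the maximum likelihood degree; compare \cite{Huh,MHT1}.
The proof in \cite{MH} joins the two modules by a deformation over $K[\![\hbar]\!]$.
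It identifies the deformation with the cohomology of a deformed de Rham complex, excludes $\hbar$-torsion by a Bertini argument, and obtains coherence from $\hbar$-adic completeness and a toric compactification.
It then compares the supports and multiplicities of three filtered modules.

The purpose of this paper is to prove Theorem \ref{thm:intro} by replacing the deformation with an explicit isomorphism.
Let $X$ be the complement of $\{f=0\}$ in $Z\times(\C^*)^n$.
The modules $M_0^{\hyp}$ and $M^{\hyp}$ are localizations of $\OO(X)[s]$ and $\OO(X)[s]f^s$, respectively.
In characteristic $p$, the bijection
\[
u\,s^m\longmapsto u\,s(s-1)\cdots(s-m+1)f^s\qquad(u\in\OO(X))
\]
turns the action of $p$-th powers on the first into the action of $p$-curvatures on the second.
Both characteristic cycles can therefore be read from good filtrations of one module.
Their equality descends from this observation and passes to characteristic zero by generic freeness.
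The proof needs no compactification, resolution of singularities, vanishing theorem or theory of regular singularities.
The only theorem on $D$-modules that it uses is Bernstein's finiteness theorem, which is already required to define $E^{\hyp}$.

Several ideas in the proof come from earlier work.
The $p$-curvature of $f^s$ is classical; see \cite{Katz} for $p$-curvature and \cite{BMR} for its relation to the center of the ring of differential operators.
Kontsevich \cite[\S2.4]{Kontsevich} proposed that the characteristic cycle should be the conical limit of the support over the center.
Bitoun \cite{Bitoun} compared good filtrations over the Weyl algebra with those over its center, and specialized them by generic freeness.
Ogus and Vologodsky \cite{OV} compared twisted de Rham and Koszul complexes by reduction modulo $p$.
Closest to our setting, Etingof and Varchenko \cite{EV} computed spectra of $p$-curvatures through the substitution $\nu\mapsto\nu-\nu^p$, and Tarasov and Varchenko \cite{TV} constructed eigenvectors from the correspondingly modified critical point equations.
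The shift argument and the residue argument in \S\ref{subsec:coherence} are adapted from \cite[Proposition 2.6 and Theorem 4.2]{MH} and are proved here in full.
The localization in Lemma \ref{lem:model} follows Loeser and Sabbah \cite{LS}.
What appears to be new is the isomorphism of Theorem \ref{thm:iso} and the deduction of Theorem \ref{thm:intro} from it.

\medskip
\noindent
{\bf Structure of the paper}
In \S\ref{subsec:Mellin}, we realize both modules on one polynomial ring.
In \S\ref{subsec:coherence}, we check that they are finitely generated and that $E^{\hyp}$ is defined over $\C$.
The isomorphism in characteristic $p$ is constructed in \S\ref{subsec:iso} and applied to cycles in \S\ref{subsec:cycles}.
In \S\ref{sec:HD}, we return to characteristic zero and prove the theorem, together with its version for numerical exponents.

\section{Hypergeometric $D$-module and likelihood equations}\label{sec:setup}

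Let $Z$ be a smooth irreducible complex variety and let $f\in\OO(Z)[x_1^{\pm1},\dots,x_n^{\pm1}]$ be non-zero.
Put $T={\rm Spec}\,\C[x_0^{\pm1},\dots,x_n^{\pm1}]$ and identify $X$ with $\{x_0f=1\}\subset Z\times T$.
The variable $x_0$ is called $y$ in \cite{MH}.
We write $\nu=(\nu_0,\dots,\nu_n)$ and $K=\C(\nu)$, and a subscript indicates extension of scalars.
Our statements are local on $Z$, so the following assumption is harmless.

\begin{assumption}
The variety $Z$ is affine and has \'etale coordinates $z_1,\dots,z_d$.
\end{assumption}

Let $\partial_1,\dots,\partial_d$ be the dual vector fields, and set
\[
\OO=\OO(Z),\qquad D=\bigoplus_{\alpha}\OO\,\partial^\alpha,\qquad S=\gr D=\OO[\zeta_1,\dots,\zeta_d]=\OO(T^*Z).
\]
We filter $D$ by order and $S$ by degree in $\zeta$.
The ring $\OO(X)=\OO[x_1^{\pm1},\dots,x_n^{\pm1},f^{-1}]$ carries the commuting derivations $\partial_j$ $(1\le j\le d)$ and $\theta_i=x_i\partial_{x_i}$ $(1\le i\le n)$.

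The {\it cycle} of a finitely generated module $G$ over a commutative Noetherian ring is
\[
[G]=\sum_{\pp}\len(G_\pp)\,V(\pp),
\]
where $\pp$ runs over the minimal primes of the support of $G$.
We use four standard results.

\begin{itemize}
\item[(F1)] {\it Good filtrations} \cite[Appendix D]{HTT}.
Let $N$ be a finitely generated module over a non-negatively filtered ring whose graded ring is commutative and Noetherian.
A filtration of $N$ is good if it is exhaustive and bounded below and $\gr N$ is finitely generated.
The cycle $CC(N)=[\gr N]$ is the same for all good filtrations.

\item[(F2)] {\it Bernstein's theorem} \cite[Theorem 3.2.3]{HTT}.
The direct images of an algebraic integrable connection under a morphism of smooth complex varieties are holonomic, and in particular coherent.
This also holds over $K$, as one sees by extending scalars along an embedding of abstract fields $K\to\C$.

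\item[(F3)] {\it Valuative criterion} \cite[7.3.8]{EGA}, for affine morphisms.
A finitely generated algebra $A'$ over a Noetherian ring $S'$ is a finite $S'$-module if the following holds for every discrete valuation ring $V$: each homomorphism $A'\to{\rm Frac}(V)$ that maps $S'$ into $V$ maps $A'$ into $V$.

\item[(F4)] {\it Generic freeness} \cite[Theorem 24.1]{Matsumura}.
Let $\Lambda$ be a Noetherian domain and $G$ a finitely generated module over a finitely generated commutative $\Lambda$-algebra.
Then $G[1/c]$ is free over $\Lambda[1/c]$ for some non-zero $c\in\Lambda$.
\end{itemize}

\subsection{Partial Mellin transform and a common model}\label{subsec:Mellin}

We recall the two modules of \cite{MH}.
Let $\mathcal B=\OO(Z\times T)[(1-x_0f)^{-1}]/\OO(Z\times T)$ be the local cohomology module of $X$, and let $\nu_i$ act on it as $-x_i\partial_{x_i}$ for $0\le i\le n$.

\begin{definition}
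The {\it hypergeometric $D_K$-module} is $M^{\hyp}=K\otimes_{\C[\nu]}\mathcal B$.
The {\it likelihood module} is the $S_K$-module $M_0^{\hyp}=S_K[x_0^{\pm1},\dots,x_n^{\pm1}]/J_0$, where $J_0$ is generated by
\[
1-x_0f,\qquad \nu_i-\nu_0x_0\,\theta_if\quad(1\le i\le n),\qquad \zeta_j+\nu_0x_0\,\partial_jf\quad(1\le j\le d).
\]
\end{definition}

The last two groups of generators are the components of \eqref{eq:likelihood}, since $\omega_0=\sum_j\zeta_jdz_j$.

Let $A$ and $B$ be two copies of the $\OO$-module $\OO(X)[s]$.
For $\xi=\theta_i$ or $\partial_j$, put
\[
\nabla_\xi=\xi+s\,\frac{\xi f}{f}.
\]
These operators are linear over $\C[s]$ and commute with one another.
We make $A$ an $S[\nu]$-algebra and $B$ a $D[\nu]$-module by the rules
\begin{equation}\label{eq:actions}
\begin{array}{llll}
\text{on }A:\quad&\nu_0=-s,\quad&\nu_i=-s\,\theta_if/f,\quad&\zeta_j=s\,\partial_jf/f,\\[3pt]
\text{on }B:&\nu_0=-s,&\nu_i=-\nabla_{\theta_i},&\partial_j=\nabla_{\partial_j}.
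\end{array}
\end{equation}
Thus $B$ is the module usually written $\OO(X)[s]f^s$.

\begin{lemma}\label{lem:common}
One has $M_0^{\hyp}\simeq K\otimes_{\C[\nu]}A$ and $M^{\hyp}\simeq K\otimes_{\C[\nu]}B$.
\end{lemma}

\begin{proof}
In $S[\nu][x_0^{\pm1},\dots,x_n^{\pm1}]$, the generators of $J_0$ set $x_0=1/f$ and eliminate $\nu_1,\dots,\nu_n$ and $\zeta$.
The quotient is $A$, which gives the first claim.

For the second, use $\tau=x_0f$ in place of $x_0$ as a coordinate on the neighborhood $\{f\neq0\}$ of $X=\{\tau=1\}$.
Then $x_0\partial_{x_0}$ becomes $\tau\partial_\tau$, and $\xi=\theta_i,\partial_j$ becomes $\xi+(\xi f/f)\tau\partial_\tau$.
The function $(\tau\partial_\tau)^m(1-\tau)^{-1}$ has a pole of order $m+1$ at $\tau=1$, so these functions, for $m\ge0$, form an $\OO(X)$-basis of $\mathcal B$.
Sending them to $s^m$ identifies $\mathcal B$ with $B$.
\end{proof}

Multiplication by $x_0,\dots,x_n$ on $\mathcal B$ corresponds to the invertible {\it shift operators}
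\[
\sigma_0u(s)=x_0\,u(s-1),\qquad \sigma_iu(s)=x_i\,u(s)\quad(1\le i\le n)
\]
on $B$.
They commute with each other and with $D$, and they satisfy
\begin{equation}\label{eq:shift}
\sigma^ah(\nu)=h(\nu+a)\,\sigma^a\qquad(a\in\Z^{n+1},\ h\in\C[\nu]).
\end{equation}

\subsection{Coherence and the field of definition}\label{subsec:coherence}

\begin{proposition}\label{prop:M}
The $D_K$-module $M^{\hyp}$ is finitely generated, and $CC(M^{\hyp})=[E_K]$ for some finitely generated $S$-module $E$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:common} and the definition of the tensor product,
\[
M^{\hyp}=\OO(X_K)\Big/\sum_{i=1}^n\Big(\theta_i-\nu_0\frac{\theta_if}{f}+\nu_i\Big)\OO(X_K),
\]
with $\partial_j$ acting as $\partial_j-\nu_0\partial_jf/f$.
This is the top relative de Rham cohomology, that is, the zeroth direct image on $Z_K$, of the connection $\OO_{X_K}f^{-\nu_0}x_1^{\nu_1}\cdots x_n^{\nu_n}$.
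It is finitely generated by (F2).

By \eqref{eq:shift}, each $\sigma^a$ is a semilinear automorphism of $M^{\hyp}$, and it carries good filtrations to good filtrations.
Hence the translations $\nu\mapsto\nu+a$ preserve $CC(M^{\hyp})=\sum m_\pp V(\pp)$.
Each of the finitely many primes $\pp\subset S_K$ in this sum is therefore stable under a subgroup of finite index in $\Z^{n+1}$.
Choose a $K$-basis of $S_K/\pp$ consisting of classes of elements of $S$.
In this basis, the coordinates of any element of $S$ are rational functions invariant under that subgroup, hence constants.
It follows that $\pp=K\otimes_\C(\pp\cap S)$.
Take $E=\bigoplus_\pp(S/(\pp\cap S))^{\oplus m_\pp}$.
\end{proof}

We fix such an $E$.
As in \cite{MH}, we identify $E^{\hyp}=CC(M^{\hyp})$ with the cycle $[E]$ on $T^*Z$.

\begin{proposition}\label{prop:M0}
The $S_K$-module $M_0^{\hyp}$ is finitely generated.
\end{proposition}

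\begin{proof}
We apply (F3).
After completing $V$, we may assume by Cohen's theorem that $V=\kappa[\![t]\!]$ for a field $\kappa\supset K$.
Consider a $K$-algebra homomorphism $M_0^{\hyp}\to\kappa(\!(t)\!)$ that maps $S_K$ into $\kappa[\![t]\!]$, and denote $d/dt$ by a prime.
The chain rule and the generators of $J_0$ give
\[
\sum_{i=0}^n\nu_i\frac{x_i'}{x_i}=\sum_{j=1}^d\zeta_jz_j'\in\kappa[\![t]\!].
\]
Taking residues, we find $\sum_i\nu_i\,{\rm ord}_t(x_i)=0$.
The $\nu_i$ are linearly independent over $\Z$, so every $x_i$ is a unit of $\kappa[\![t]\!]$.
Thus all of $M_0^{\hyp}$ maps into $\kappa[\![t]\!]$.
\end{proof}

\section{Euler integral and $p$-curvature}\label{sec:p}

The formulas of \S\ref{subsec:Mellin} make sense over any commutative ring $R$.
Given an \'etale $R[z_1,\dots,z_d]$-algebra $\OO_R$ and a Laurent polynomial $f$ over $\OO_R$, they define $X_R$, $S_R$, $D_R$, $A_R$, $B_R$ and the shift operators, compatibly with base change.
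Here $D_R=\bigoplus_\alpha\OO_R\,\partial^\alpha$ is defined by the usual commutation rules, so $\partial_j^p$ is not set to zero in characteristic $p$.
For an $R[\nu]$-algebra $\Lambda$, we put
\begin{equation}\label{eq:basechange}
M_\Lambda=\Lambda\otimes_{R[\nu]}B_R,\qquad M_{0,\Lambda}=\Lambda\otimes_{R[\nu]}A_R .
\end{equation}
These are modules over $D_\Lambda=\Lambda\otimes_RD_R$ and $S_\Lambda=\Lambda\otimes_RS_R$, respectively.

In this section, $R=k$ is a finite field of characteristic $p$, and $L=k(\nu)$.

\subsection{An explicit isomorphism}\label{subsec:iso}

\begin{lemma}\label{lem:pcurv}
The following identities of operators hold on $B_k$:
\[
\nabla_{\partial_j}^p=(s^p-s)\Big(\frac{\partial_jf}{f}\Big)^p,\qquad
\nabla_{\theta_i}^p-\nabla_{\theta_i}=(s^p-s)\Big(\frac{\theta_if}{f}\Big)^p.
\]
\end{lemma}

\begin{proof}
In each identity, both sides are polynomials in $s$ of degree at most $p$, whose coefficients are operators on $\OO(X_k)$.
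The coefficients of $s^p$ agree.
It therefore suffices to show that the left-hand side vanishes at $s=m$ for $m=0,\dots,p-1$.
At $s=m$ we have $\nabla_\xi=f^{-m}\circ\xi\circ f^m$.
The operators $\partial_j^p$ and $\theta_i^p-\theta_i$ are zero on $\OO(X_k)$, because they are derivations that kill the \'etale coordinates $z_1,\dots,z_d,x_1,\dots,x_n$.
\end{proof}

Let $\Fr:S_L\to S_L$ be the Frobenius homomorphism $a\mapsto a^p$.
Define a ring homomorphism $\psi:S_L\to D_L$ by
\[
\psi(g)=g^p\quad(g\in\OO_k),\qquad \psi(\zeta_j)=\partial_j^p,\qquad \psi(\nu_i)=\nu_i^p-\nu_i .
\]
It is well defined because these elements commute and the $\nu_i^p-\nu_i$ are algebraically independent over $k$.
For a ring homomorphism $\alpha$, we write $\alpha_*$ for restriction of scalars along $\alpha$.

\begin{theorem}\label{thm:iso}
There is an isomorphism of $S_L$-modules $\Fr_*M_{0,L}\simeq\psi_*M_L$.
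\end{theorem}

\begin{proof}
Let $\Phi:A_k\to B_k$ be the $\OO(X_k)$-linear bijection given by
\[
\Phi(s^m)=s(s-1)\cdots(s-m+1)\qquad(m\ge0).
\]
Any $p$ consecutive factors in such a product multiply to $s^p-s$.
Hence $\Phi(s^pv)=(s^p-s)\Phi(v)$ for all $v\in A_k$.

Let $a$ be one of $\nu_0,\dots,\nu_n,\zeta_1,\dots,\zeta_d$.
By \eqref{eq:actions}, it acts on $A_k$ as $su$ for some $u\in\OO(X_k)$, so $a^p$ acts as $s^pu^p$.
On $B_k$, the element $\psi(a)$ acts as $(s^p-s)u^p$.
This is clear for $\nu_0$ and is Lemma \ref{lem:pcurv} for the others.
Therefore
\[
\Phi(a^pv)=\psi(a)\Phi(v)\qquad(v\in A_k).
\]
This identity also holds for $a\in\OO_k$, and hence for all $a\in S_k[\nu]$.

Now localize this isomorphism of $S_k[\nu]$-modules at all non-zero $h\in k[\nu]$.
On $A_k$ this inverts the elements $h^p$ and yields $M_{0,L}$.
On $B_k$ it inverts the non-zero elements of $\psi(k[\nu])$.
Since $k[\nu]$ is integral over this subring, every non-zero polynomial divides one of them, and we obtain $M_L$.
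\end{proof}

\begin{example}
Let $Z$ be the affine line, $f=x_1+z$ and $\mu=\nu_0-\nu_1$.
By \eqref{eq:actions}, the element $z\zeta+\mu$ kills $A_k$.
The operator $z\partial+\mu$ does not kill $B_k$: it multiplies an element that is homogeneous in $(x_1,z)$ by its degree.
However, $B_k$ is killed by
\[
\psi(z\zeta+\mu)=z^p\partial^p+\mu^p-\mu=\prod_{m=0}^{p-1}(z\partial+\mu-m),
\]
as the isomorphism $\Phi$ predicts.
\end{example}

\subsection{Characteristic cycles in characteristic $p$}\label{subsec:cycles}

\begin{corollary}\label{cor:modp}
Suppose that $M_L$ and $M_{0,L}$ are finitely generated over $D_L$ and $S_L$, and that $CC(M_L)=[E_L]$ for a finitely generated $S_k$-module $E_k$.
Then $CC(M_{0,L})=[E_L]$.
\end{corollary}

\begin{proof}
Give each $\zeta_j$ degree $p$ in the source of $\Fr$ and $\psi$.
Both maps then respect the filtrations.
Their graded maps are $\Fr$ and the endomorphism $\varphi$ of $S_L$ that equals $\Fr$ on $S_k$ and sends $\nu_i$ to $\nu_i^p-\nu_i$.
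Both of these endomorphisms are finite.
Consequently, good filtrations of $M_{0,L}$ and $M_L$ are also good filtrations of $\Fr_*M_{0,L}$ and $\psi_*M_L$.
Theorem \ref{thm:iso} and (F1) give
\begin{equation}\label{eq:push}
[\Fr_*\gr M_{0,L}]=[\varphi_*\gr M_L].
\end{equation}

Let $\alpha$ be a finite endomorphism of $S_L$ and $G$ a finitely generated $S_L$-module.
The support of $\alpha_*G$ is the image of that of $G$.
At a minimal prime $\qq$ of this support, the length of $\alpha_*G$ is $\sum[\kappa(\pp):\kappa(\qq)]\len(G_\pp)$, where $\pp$ runs over the minimal primes of $G$ above $\qq$ and $\kappa(\cdot)$ denotes the residue field.
Thus $[G]$ determines $[\alpha_*G]$.
Since $\Fr$ fixes every point of ${\rm Spec}\,S_L$, the cycle $[\Fr_*G]$ also determines $[G]$.

Finally, $L$ has degree $p^{n+1}$ over both $\varphi(L)$ and $\Fr(L)$.
Hence $\varphi_*E_L$ and $\Fr_*E_L$ are both direct sums of $p^{n+1}$ copies of $L\otimes_k\Fr_*E_k$.
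By \eqref{eq:push} and the hypothesis,
\[
[\Fr_*\gr M_{0,L}]=[\varphi_*E_L]=[\Fr_*E_L],
\]
and so $[\gr M_{0,L}]=[E_L]$.
\end{proof}

\section{Hypergeometric discriminants}\label{sec:HD}

We return to the complex data of \S\ref{sec:setup}.
For $\lambda\in\C^{n+1}$, let $M^{\hyp}(\lambda)$ and $M_0^{\hyp}(\lambda)$ be the quotients of $B$ and $A$ by the images of $\nu_0-\lambda_0,\dots,\nu_n-\lambda_n$.
The first is the zeroth direct image of $\mathcal Bx^\lambda$ on $Z$, which is the hypergeometric $D_Z$-module of \cite{MH}.
The second is the coordinate ring of \eqref{eq:likelihood} at $\nu=\lambda$.
Together with Proposition \ref{prop:M0}, the following statement contains Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
One has $E^{\hyp}=CC(M_0^{\hyp})$.
Moreover, there is a non-zero $h\in\C[\nu]$ such that
\[
E^{\hyp}=CC(M^{\hyp}(\lambda))=CC(M_0^{\hyp}(\lambda))
\]
whenever $h$ has no zero in $\lambda+\Z^{n+1}$.
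\end{theorem}

We deduce it from Corollary \ref{cor:modp} by means of two routine lemmas on reduction modulo $p$.

\subsection{Reduction modulo $p$}

\begin{lemma}\label{lem:specialization}
Let $\Lambda$ be a Noetherian domain, $P$ a finitely generated commutative $\Lambda$-algebra, and $G,G'$ finitely generated $P$-modules.
There is a non-zero $c\in\Lambda$ such that the equality
\[
[\kappa\otimes_\Lambda G]=[\kappa\otimes_\Lambda G']
\]
holds either for all homomorphisms from $\Lambda[1/c]$ to a field $\kappa$, or for none.
\end{lemma}

\begin{proof}
Choose finite filtrations of $G$ and $G'$ with quotients of the form $P/\pp$, where $\pp$ is prime.
After inverting a non-zero element of $\Lambda$, we may assume that $\pp\cap\Lambda=0$ for all primes that occur.
Let $\pp_1,\dots,\pp_r$ be the minimal ones among them, and suppose that $\pp_i$ occurs $m_i$ times for $G$ and $m_i'$ times for $G'$.
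Choose $g_i\notin\pp_i$ lying in all the other primes that occur.
By (F4), after inverting one more element, all the $P/\pp$ and all the $P/(\pp_i,g_i)$ are free over $\Lambda$.

Now tensor with a field $\kappa$.
By freeness, we obtain filtrations with quotients $\kappa\otimes P/\pp$, the module $Q_i=\kappa\otimes P/\pp_i$ is non-zero, and $g_i$ is a non-zero-divisor on $Q_i$.
A minimal prime $\qq$ of $Q_i$ therefore does not contain $g_i$, so it is outside the support of $\kappa\otimes P/\pp$ for $\pp\neq\pp_i$.
These primes $\qq$, for $1\le i\le r$, are thus exactly the minimal primes of $\kappa\otimes(G\oplus G')$.
At $\qq$, the two modules have lengths $m_i\ell$ and $m_i'\ell$, where $\ell=\len (Q_i)_\qq>0$.
Hence the two cycles agree if and only if $m_i=m_i'$ for all $i$.
This condition does not involve $\kappa$.
\end{proof}

The data $Z$, $z_1,\dots,z_d$, $f$ and $E$ are finitely presented.
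We can therefore choose a finitely generated subring $R\subset\C$ over which they have models, with $\OO_R$ \'etale over $R[z_1,\dots,z_d]$.
By flatness, $A_R\subset A$ and $B_R\subset B$.
We are free to enlarge $R$, and we use the notation \eqref{eq:basechange}.

\begin{lemma}\label{lem:model}
After enlarging $R$, there is a non-zero $b\in R[\nu]$ such that, for
\[
\Lambda=R[\nu]\big[\,b(\nu+a)^{-1}\ ;\ a\in\Z^{n+1}\big],
\]
the modules $M_\Lambda$ and $M_{0,\Lambda}$ are finitely generated over $D_\Lambda$ and $S_\Lambda$, respectively.
\end{lemma}

\begin{proof}
The monomials $x^a=\sigma^a1$, $a\in\Z^{n+1}$, generate $B_R$ over $\OO_R[\nu_0]$.
By Proposition \ref{prop:M}, those with $a$ in some finite set $I\ni0$ generate $M^{\hyp}$ over $D_K$.
Clearing denominators, we find a non-zero $b\in\C[\nu]$ such that, in $B$,
\[
b\,\sigma_i^{\pm1}x^a\in\sum_{a'\in I}D[\nu]\,x^{a'}\qquad(0\le i\le n,\ a\in I).
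\]
Enlarge $R$ so that these finitely many relations are defined over $R$.
Since $\Lambda$ is stable under integer translations, the $\sigma_i^{\pm1}$ act semilinearly on $M_\Lambda$ by \eqref{eq:shift}.
The relations show that they preserve the submodule $\sum_{a\in I}D_\Lambda x^a$.
This submodule contains $1$, so it contains every monomial and equals $M_\Lambda$.

The same argument applies to $A$, using Proposition \ref{prop:M0} and multiplication by $x_i$ in place of $\sigma_i$.
Take the product of the two polynomials so obtained.
\end{proof}

\subsection{Proof of the likelihood formula}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $R$, $b$ and $\Lambda$ from Lemma \ref{lem:model}.
The ring $\Lambda$ is a Noetherian domain, being a localization of $R[\nu]$.
Filter $M_\Lambda$ and $M_{0,\Lambda}$ by means of finite generating sets, and let $G$ and $G_0$ be the associated graded modules.
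They are finitely generated over $S_\Lambda$.
Choose a non-zero $c\in R[\nu]$ such that $G[1/c]$ and $G_0[1/c]$ are free over $\Lambda[1/c]$, and such that Lemma \ref{lem:specialization} applies to both pairs $(G,E_\Lambda)$ and $(G_0,E_\Lambda)$.

Let $\Lambda[1/c]\to\kappa$ be a homomorphism to a field.
The homogeneous components of $G[1/c]$ and $G_0[1/c]$ are flat.
The filtrations therefore induce good filtrations of $M_\kappa$ and $M_{0,\kappa}$, with graded modules $\kappa\otimes G$ and $\kappa\otimes G_0$.
By Lemma \ref{lem:specialization}, each of the statements
\[
\text{(a)}\quad CC(M_\kappa)=[E_\kappa],\qquad\qquad\text{(b)}\quad CC(M_{0,\kappa})=[E_\kappa]
\]
holds for all such homomorphisms as soon as it holds for one.
Statement (a) holds for $\kappa=K$ by Proposition \ref{prop:M}, so it always holds.

Let $r$ be a non-zero coefficient of $bc$, and let $k$ be the quotient of $R[1/r]$ by a maximal ideal.
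The field $k$ is finitely generated as a ring, hence finite.
The polynomials $b$ and $c$ are non-zero in $k[\nu]$, and so are all the translates $b(\nu+a)$.
We thus obtain a homomorphism $\Lambda[1/c]\to L=k(\nu)$.
For this homomorphism, (a) implies (b) by Corollary \ref{cor:modp}.
So (b) always holds as well.

Taking $\kappa=K$ gives $CC(M_0^{\hyp})=E^{\hyp}$.
For the second assertion, put $h=bc$ and take the homomorphism $\Lambda[1/c]\to\C$ given by $R\subset\C$ and $\nu\mapsto\lambda$.
\end{proof}

\begin{remark}
The theorem is not a formal consequence of the finiteness statements of \S\ref{subsec:coherence} and the fact that $A$ is the graded module of $B$ for the degree in $s$.
Let $Z$ be a point and $f=1+x_1$, and multiply the integrand by $e^{x_1}$, which adds $x_1$ to $\nabla_{\theta_1}$.
The graded module $A$ is unchanged, and $K\otimes_{\C[\nu]}A$ has dimension one.
But $K\otimes_{\C[\nu]}B$ becomes the two-dimensional twisted cohomology of Kummer's integral.
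In our proof, the difference shows in Lemma \ref{lem:pcurv}, where the $p$-curvature acquires the extra term $x_1^p$.
That lemma is where the regularity of $f^s$ enters.
\end{remark}

\end{document}
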